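\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\wsll}{\widehat{\mathfrak{sl}}}
\newcommand{\Vcc}{\mathcal{V}_c(\mathfrak{sl}_2)}
\newcommand{\Vck}{\mathcal{V}_k(\mathfrak{sl}_2)}
\newcommand{\Lck}{\mathcal{L}_k(\mathfrak{sl}_2)}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\R}{\overline{R}}
\newcommand{\ot}{\otimes}
\newcommand{\RL}{\mathbin{\underset{\mathrm{RL}}{\cdot}}}
\newcommand{\LR}{\mathbin{\underset{\mathrm{LR}}{\cdot}}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ndo}{End}

\begin{document}

\title[Quasi-particle bases without quasi-particle relations]
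{Quasi-particle bases of quantum principal subspaces in type $A_1^{(1)}$
without quasi-particle relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Butorac and Ko\v{z}i\'{c} on the
classical limit and the topological quasi-particle basis of the level $k$
principal subspace associated with the Etingof--Kazhdan quantum affine vertex
algebra in type $A_1^{(1)}$. Neither the bases nor the presentations of the
classical principal subspaces are assumed. Both follow from one leading term
computation and a count of partitions. The method also extends the theorem to
the ideals given by the shifted integrability relations.
\end{abstract}

\maketitle

\section{Introduction}

The principal subspace $W_{L(k\Lambda_0)}$ of the level $k$ vacuum standard
$\wsll_2$-module goes back to Feigin and Stoyanovsky \cite{FS}. It has a
quasi-particle basis \cite{FS,G} and a presentation \cite{CLM1,CLM2} by the
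integrability relation $x_\alpha(z)^{k+1}=0$ of \cite{LP}. Butorac and
Ko\v{z}i\'{c} \cite{BK} defined its quantum counterpart $W_{\Lck}$ as a
subquotient of the Etingof--Kazhdan quantum vertex algebra \cite{EK5}. Their main
theorem \cite[Thm.~4.7]{BK} says that the quantum vertex algebra $W_{\Lck}$ has
classical limit $W_{L(k\Lambda_0)}$ and a topological basis of quasi-particle
monomials.

The proof in \cite{BK} takes the classical basis theorem \cite{Bu,G} as an input.
It then runs the straightening procedure of Jerkovi\'{c} and Primc \cite{JP},
based on $2p$ relations for each pair of charges $p\leqslant q$, once for the
defining ideal and once for the quotient. Georgiev's proof of the classical
theorem \cite{G} needs a straightening procedure as well, followed by an
induction with intertwining operators. In the dual approach of \cite{FS,FJMMT},
straightening is replaced by a divisibility theorem for the layers of the Gordon
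filtration.

In this paper we prove the theorem of \cite{BK}, see Theorem \ref{main}, with
none of these tools. The idea is to use all levels at once. The quasi-particle
monomials lie in a polynomial algebra $A$ which does not depend on $k$. A leading
term computation shows that those with charges at most $k$ are independent in
$L(k\Lambda_0)$. Since $k$ is arbitrary, all of them are independent in $A$, and
since they are as numerous as partitions, they form a basis of $A$. The basis and
the presentation at each level follow immediately, so that no spanning argument
is needed. The quantum statement is then obtained by extension of scalars. From
representation theory we use only the Frenkel--Kac realization, the embedding of
$L(k\Lambda_0)$ in $L(\Lambda_0)^{\ot k}$ and the construction of the ambient
quantum vertex algebra.

The individual ingredients have the following sources. Projecting onto weight
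components of $L(\Lambda_0)^{\ot k}$ is Georgiev's idea \cite{G}. Matrix
coefficients are described by symmetric polynomials in \cite{FS} and in the
paper of Feigin, Jimbo, Miwa, Mukhin and Takeyama \cite{FJMMT}, which is the
closest to our Lemma \ref{indep}; minimizing the statistic $\nu$ there is a form
of their $\varepsilon$-degeneration. The count is Andrews' Durfee dissection
\cite{A}. Meurman and Primc \cite{MP} counted in a universal module to pass from
spanning to independence, and we go in the opposite direction. The formulae in
Theorem \ref{sub} and the identity \eqref{flat} appear in \cite{BK}; we include
their proofs.

In the last subsection, which is not needed for the main theorem, we treat the
ideals with shift parameter $t\neq 0$. Their bases were left open in
\cite[Rem.~4.11]{BK}.

\section{Principal subspaces of vacuum \texorpdfstring{$\wsll_2$}{sl2hat}-modules}

Let $x_\alpha=e_{12}\in\sll_2$. Its modes $x_\alpha(r)$, $r\in\ZZ$, in the affine
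Lie algebra $\wsll_2$ commute. For $r\geqslant 1$ write $x(-r)=x_\alpha(-r)$,
assign degree $r$ to this element, and set
$$
A=\CC[x(-1),x(-2),\ldots],\qquad x(u)=\sum_{r\geqslant 1}x(-r)u^{r-1},\qquad
x_{[n]}(u)=x(u_1)\cdots x(u_n).
$$
For an integer $k\geqslant 1$ let $v_k$ be the highest weight vector of the
standard module $L(k\Lambda_0)$. It is annihilated by $x_\alpha(r)$ for
$r\geqslant 0$. The principal subspace $W_{L(k\Lambda_0)}=Av_k$ is a vertex
subalgebra of $L(k\Lambda_0)$, with
\begin{equation}\label{classY}
Y(x_{[n]}(u)v_k,z)\,x_{[m]}(w)v_k=x_{[n]}(z+u)\,x_{[m]}(w)v_k,
\end{equation}
where $z+u=(z+u_1,\ldots,z+u_n)$. Denote by $J_k$ the ideal of $A$ generated by
the coefficients of $x(u)^{k+1}$.

We need two standard facts. First, in the Frenkel--Kac realization \cite{FK} we
have $L(\Lambda_0)=\bigoplus_{N\in\ZZ}\CC[y_1,y_2,\ldots]e^{N\alpha}$ and
\begin{equation}\label{FK}
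x_{[n]}(u)v_1=\Delta(u)^2\exp\Big(\sum_{l\geqslant 1}y_l\,p_l(u)\Big)e^{n\alpha},
\end{equation}
where $\Delta(u)=\prod_{i<j}(u_j-u_i)$ and $p_l(u)=\sum_i u_i^l$. Hence for every
symmetric polynomial $f$ in $N\geqslant 0$ variables there is a linear functional
$\theta_{N,f}$ on $L(\Lambda_0)$ such that
\begin{equation}\label{theta}
\theta_{N,f}\big(x_{[n]}(u)v_1\big)=\delta_{nN}\,\Delta(u)^2f(u).
\end{equation}
Indeed, write $f=Q(p_1,\ldots,p_N)$, take the coefficient of $e^{N\alpha}$, apply
$Q(\partial_{y_1},\ldots,\partial_{y_N})$ and set all $y_l=0$.

Second, the submodule of $L(\Lambda_0)^{\ot k}$ generated by $v_1^{\ot k}$ is
isomorphic to $L(k\Lambda_0)$ \cite[Cor.~10.4]{Kac}, so we take
$v_k=v_1^{\ot k}$. On $(Av_1)^{\ot k}$ the series $x(u)$ acts as
$x^{(1)}(u)+\dots+x^{(k)}(u)$, the superscript indicating the tensor factor. The
summands commute, and their squares vanish by \eqref{FK}. Therefore
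\begin{equation}\label{power}
x(u)^m=m!\sum_{S\subseteq\{1,\ldots,k\},\ |S|=m}\ \prod_{a\in S}x^{(a)}(u)
\qquad\text{on }(Av_1)^{\ot k}.
\end{equation}
In particular, $J_kv_k=0$.

The quasi-particles of charge $m$ are the coefficients in
$x(u)^m=\sum_{r\geqslant m}x_{(m)}(-r)u^{r-m}$. Let $B$ be the family of all
monomials
\begin{equation}\label{mon}
b=x_{(m_r)}(n_r)\cdots x_{(m_1)}(n_1),\qquad r\geqslant 0,\quad
m_1\geqslant\dots\geqslant m_r\geqslant 1,
\end{equation}
indexed by the data $(m_s,n_s)_s$, which satisfy\footnote{In \cite[(2.6)]{BK} both
inequalities are printed with the range $s<r$. The first one is of course meant
for $s=r$ too, as in \cite{G}; otherwise $x_{(2)}(-1)=0$ would be allowed.}
\begin{equation}\label{cond}
n_s\leqslant-(2s-1)m_s\ \text{ for all }s,\qquad
n_{s+1}\leqslant n_s-2m_s\ \text{ whenever }m_{s+1}=m_s.
\end{equation}
Let $B_k\subset B$ consist of the monomials whose charges are all at most $k$.
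For $b$ as in \eqref{mon} put
$$
d_s=-n_s-(2s-1)m_s\qquad\text{and}\qquad N_a=\#\{s: m_s\geqslant a\},
$$
so that $m_s\geqslant a$ if and only if $s\leqslant N_a$. Conditions \eqref{cond}
say exactly that, for each $a$, the $N_a-N_{a+1}$ integers $d_s$ with $m_s=a$ are
nonnegative and weakly increase with $s$. The monomial $b$ has degree
$\sum_aN_a^2+\sum_sd_s$, and it is the coefficient of
$$
z^b:=\prod_{s=1}^r z_s^{\,d_s+2(s-1)m_s}\qquad\text{in}\qquad
x(z_1)^{m_1}\cdots x(z_r)^{m_r}.
$$

\begin{lem}\label{indep}
The vectors $bv_k$, $b\in B_k$, are linearly independent. More precisely, for any
nontrivial linear combination $\xi$ of the monomials in $B_k$ there is a
functional $\theta=\theta_{N_1,f_1}\ot\dots\ot\theta_{N_k,f_k}$ such that
$\theta(\xi v_k)\neq 0$.
\end{lem}

\begin{proof}
Order the monomials in $z_1,\ldots,z_r$ lexicographically, comparing first the
exponents of $z_r$, then those of $z_{r-1}$, and so on. Among the sequences of
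charges which occur in $\xi$ choose $m=(m_1,\ldots,m_r)$ with the least value of
$$
\nu(m)=\sum_s(1+2+\dots+m_s)=\sum_a aN_a .
$$
Among the monomials in $\xi$ with charges $m$ choose $b$ with the least $z^b$, and
let $N_a$, $d_s$ be its data. For $a=1,\ldots,k$ let $f_a(z_1,\ldots,z_{N_a})$ be
the monomial symmetric polynomial which contains $\prod_{s:\,m_s=a}z_s^{d_s}$.
This is the leading monomial of $f_a$, because its exponents
$0,\ldots,0,d_{N_{a+1}+1},\ldots,d_{N_a}$ weakly increase. These $N_a$ and $f_a$
define $\theta$.

Let $m'$ be any sequence of charges which occurs in $\xi$. By \eqref{power},
$$
\prod_s \frac{x(z_s)^{m'_s}}{m'_s!}\;v_k
=\sum_{S_1,S_2,\ldots}\ \bigotimes_{a=1}^k\Big(\prod_{s:\,a\in S_s}x(z_s)\Big)v_1,
$$
the sum being over $S_s\subseteq\{1,\ldots,k\}$ with $|S_s|=m'_s$. By
\eqref{theta}, $\theta$ annihilates a summand unless each $a$ lies in exactly
$N_a$ of the sets $S_s$. In that case
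$$
\nu(m)=\sum_a aN_a=\sum_s\sum_{a\in S_s}a\geqslant\nu(m')\geqslant\nu(m).
$$
Equality forces $S_s=\{1,\ldots,m'_s\}$ for all $s$. Then
$\#\{s:m'_s\geqslant a\}=N_a$ for all $a$, that is, $m'=m$. Thus the monomials
with charges $m'\neq m$ do not contribute to $\theta(\xi v_k)$, while for $m'=m$
a single summand remains:
$$
\theta\Big(\prod_s \frac{x(z_s)^{m_s}}{m_s!}\;v_k\Big)
=\prod_{a=1}^k\Delta(z_1,\ldots,z_{N_a})^2\,f_a(z_1,\ldots,z_{N_a}).
$$
The leading monomial of $\Delta(z_1,\ldots,z_N)^2$ is
$\prod_{s\leqslant N}z_s^{2(s-1)}$, and $s\leqslant N_a$ holds for exactly $m_s$
values of $a$. So the leading monomial of the right hand side is $z^b$. Hence
$\theta(bv_k)\neq0$. Every other monomial $b'$ in $\xi$ with charges $m$ has
$z^{b'}>z^b$, so that $\theta(b'v_k)=0$.
\end{proof}

\begin{lem}[cf.\ \cite{A}]\label{count}
The number of monomials of degree $D$ in $B$ equals the number of partitions of
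$D$.
\end{lem}

\begin{proof}
Write $(q)_n=(1-q)\cdots(1-q^n)$. The generating function of the monomials with
given $N_1\geqslant N_2\geqslant\cdots$ is
$$
\frac{q^{N_1^2+N_2^2+\cdots}}{\prod_{a\geqslant1}(q)_{N_a-N_{a+1}}}
=\frac{q^{N_1^2+N_2^2+\cdots}}{(q)_{N_1}}
\prod_{a\geqslant 2}\frac{(q)_{N_{a-1}}}{(q)_{N_a}(q)_{N_{a-1}-N_a}} .
$$
In a Young diagram take the largest square in the upper left corner, and repeat
with the rows below that square. The right hand side counts the diagrams for
which the successive squares have sides $N_1,N_2,\ldots$. Indeed, to the right of
the first square lies an arbitrary diagram with at most $N_1$ rows. To the right
of the $a$-th square, $a\geqslant2$, lies an arbitrary diagram inside an
$N_a\times(N_{a-1}-N_a)$ rectangle, and these are counted by the displayed
Gaussian binomial coefficient. Now sum over $N_1,N_2,\ldots$.
\end{proof}

The classical results of \cite{Bu,CLM1,CLM2,FS,G} that concern us now follow
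together.

\begin{thm}\label{classical}
The family $B$ is a basis of $A$ and $B\setminus B_k$ is a basis of $J_k$. The
map $\xi\mapsto\xi v_k$ induces an isomorphism $A/J_k\to W_{L(k\Lambda_0)}$.
\end{thm}

\begin{proof}
Any finite part of $B$ lies in $B_l$ for some $l$, so $B$ is linearly independent
by Lemma \ref{indep}. The dimension of the degree $D$ component of $A$ is the
number of partitions of $D$, so $B$ is a basis by Lemma \ref{count}. Let $K$ be
the kernel of $\xi\mapsto\xi v_k$. We have
$$
\spn(B\setminus B_k)\subseteq J_k\subseteq K,
$$
and $K\cap\spn B_k=0$ by Lemma \ref{indep}. Hence both inclusions are equalities.
\end{proof}

\section{The Etingof--Kazhdan quantum vertex algebra in type
\texorpdfstring{$A_1^{(1)}$}{A1(1)}}

This section only recalls the ambient object, in the conventions of
\cite[Sect.~3]{BK}. Tensor products over $\CC[[h]]$ are $h$-adically completed.
Let $R(u)=1-hP/u$, where $P$ is the flip on $\CC^2\ot\CC^2$, and let
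$g(u)\in1+\frac hu\CC[[h/u]]$ be the solution of $g(u+2h)=g(u)(1-h^2u^{-2})$. Then
$\R(u)=g(u)R(u)$ satisfies $\R(u)^{-1}=\R(-u)$.

Let $\Vcc$, $c\in\CC$, be the $h$-adically completed dual Yangian of $\sll_2$.
Its generators $t_{ij}^{(-r)}$ form the matrix
$T(u)=1-h\sum_{i,j=1,2}\sum_{r\geqslant1}e_{ij}\ot t_{ij}^{(-r)}u^{r-1}$, and the
relations are
\begin{equation}\label{rtt}
R(u-w)T_1(u)T_2(w)=T_2(w)T_1(u)R(u-w),\qquad \mathrm{qdet}\,T(u)=1.
\end{equation}
By the Poincar\'e--Birkhoff--Witt theorem \cite[Sect.~3.4]{EK3}, $\Vcc$ is
topologically free and $\Vcc/h\Vcc$ is the enveloping algebra of the negative
modes of $\wsll_2$, with $t_{12}^{(-r)}$ going to $x_\alpha(-r)$.

For $u=(u_1,\ldots,u_n)$ and $w=(w_1,\ldots,w_m)$ put $\zeta_{ij}=z+u_i-w_j$ and
$$
T_{[n]}(u)=T_1(u_1)\cdots T_n(u_n),\qquad
\R_{nm}(z)=\prod_{i=1,\ldots,n}^{\longrightarrow}\
\prod_{j=1,\ldots,m}^{\longleftarrow}\R_{i,n+j}(\zeta_{ij}).
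$$
Functions of $\zeta_{ij}$ are expanded in $\CC[z^{-1}][[u,w,h]]$. We call
$(\ndo\CC^2)^{\ot n}$ and $(\ndo\CC^2)^{\ot m}$ the first and the second block.
They are labelled by the superscripts $1,2$, and copies of $\Vcc$ by $3,4$. For
$F=\sum F'\ot F''$, decomposed along the blocks, let
$$
F\RL X=\sum(1\ot F'')X(F'\ot1),\qquad F\LR X=\sum(F'\ot1)X(1\ot F'').
$$

\begin{thm}[{\cite[Thm.~2.3]{EK5}}]
The module $\Vcc$ is a quantum vertex algebra whose vacuum vector is the unit and
whose vertex operator map and braiding are given by
\begin{align}
&Y(T^{13}_{[n]}(u),z)\,T^{23}_{[m]}(w)
=\R_{nm}(z+h(c+2))\RL\Big(T^{13}_{[n]}(z+u)\,T^{23}_{[m]}(w)\,\R_{nm}(z)^{-1}\Big),
\label{EKY}\\
&\Sc(z)\big(T^{13}_{[n]}(u)\,T^{24}_{[m]}(w)\big)
=\R_{nm}(z-h(c+2))^{-1}\notag\\
&\qquad\qquad\qquad\LR\Big(\R_{nm}(z)\,T^{13}_{[n]}(u)\,\R_{nm}(z+hc)^{-1}\,
T^{24}_{[m]}(w)\,\R_{nm}(z)\Big).\label{EKS}
\end{align}
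\end{thm}

\section{Quantum principal subspaces}

\subsection{The principal subspace of \texorpdfstring{$\Vcc$}{Vc(sl2)}}

Following \cite{BK}, let $W_{\Vcc}$ be the completed unital subalgebra of $\Vcc$
generated by the $t_{12}^{(-r)}$. The coefficient of $e_{12}\ot e_{12}$ in
\eqref{rtt} gives $(u-w-h)[t_{12}(u),t_{12}(w)]=0$, so these generators commute.
The resulting map $A[[h]]\to\Vcc$, $x(-r)\mapsto t_{12}^{(-r)}$, is injective
modulo $h$ by the Poincar\'e--Birkhoff--Witt theorem. Hence it identifies
$$
W_{\Vcc}=A[[h]],\qquad t_{12}(u)=-h\,x(u).
$$
As the vacuum vector is the unit, we omit it from the notation. Put
$$
\rho(z)=g(z)(1-h/z),\qquad \phi(z)=\rho(-z)\,g(z+h(c+2)),
$$
$$
\psi(z)=\rho(z)^2\,g(-z-hc)\,g(-z+h(c+2)).
$$
All three series equal $1$ modulo $h$.

\begin{thm}\label{sub}
For every $c\in\CC$ and $n,m\geqslant0$ we have
\begin{align}
Y(x_{[n]}(u),z)\,x_{[m]}(w)&=\prod_{i,j}\phi(\zeta_{ij})\cdot
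x_{[n]}(z+u)\,x_{[m]}(w),\label{Y}\\
\Sc(z)\big(x_{[n]}(u)\ot x_{[m]}(w)\big)&=\prod_{i,j}\psi(\zeta_{ij})\cdot
x_{[n]}(u)\ot x_{[m]}(w).\label{S}
\end{align}
Consequently, the quantum vertex algebra structure of $\Vcc$ restricts to
$W_{\Vcc}$.
\end{thm}

\begin{proof}
Let $\langle X\rangle$ be the entry of a matrix $X$ in row $(1,\ldots,1)$ and
column $(2,\ldots,2)$. We claim that for $F=\R_{nm}(z)^{\pm1}$ and any $X$,
\begin{equation}\label{entry}
\langle FX\rangle=\langle XF\rangle=\prod_{i,j}\rho(\pm\zeta_{ij})\langle X\rangle,
\qquad
\langle F\RL X\rangle=\langle F\LR X\rangle=\prod_{i,j}g(\pm\zeta_{ij})\langle X\rangle.
\end{equation}
The first formula holds because permutations fix constant multi-indices. For the
second, expand $F/\prod g(\pm\zeta_{ij})$, which is a product of the matrices
$R_{i,n+j}(\pm\zeta_{ij})$. Every term other than $1$ is a multiple of a nonempty
product $\sigma$ of distinct transpositions $(i,n+j)$, grouped according to $i$.
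For the index $i$ of the leftmost group we have $\sigma(i)>n$. So $\sigma$ moves
some position from the first block to the second, and hence also some position
from the second block to the first. Now $\langle\sigma\RL X\rangle$ involves only
the entries of $\sigma$ with column index $(2,\ldots,2)$ on the first block and
row index $(1,\ldots,1)$ on the second. These vanish, since $\sigma$ carries a
$2$ into the second block. Exchanging the blocks gives
$\langle\sigma\LR X\rangle=0$, and the claim follows.

Apply $\langle\,\cdot\,\rangle$ to \eqref{EKY} and \eqref{EKS} and remove the
$R$-matrices by \eqref{entry}, starting from the outermost one. For the innermost
one in \eqref{EKS} use $T^{13}FT^{24}=F\RL(T^{13}T^{24})$. Division by
$(-h)^{n+m}$ gives \eqref{Y} and \eqref{S}. The last assertion follows because
the coefficients of all $x_{[n]}(u)$ span $A$.
\end{proof}

\subsection{The quotient at level \texorpdfstring{$k$}{k}}

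We recall the remaining definitions from \cite{BK}. A topological basis is a
$\CC[[h]]$-linearly independent family with $h$-adically dense span. For a
submodule $I$ of a quantum vertex algebra $V$, let $[I]$ consist of all $v\in V$
such that $h^lv\in I$ for some $l\geqslant0$. A topologically free submodule
$I=[I]$ is an ideal if $Y(z)$ maps $I\ot V$ and $V\ot I$ into $I((z))[[h]]$ and
the coefficients of $\Sc(z)$ preserve both $I\ot V$ and $V\ot I$. The quantum
vertex algebra structure then descends to $V/I$.

Fix an integer $k\geqslant1$. Let $I^0_k$ be the ideal of the commutative algebra
$W_{\Vck}=A[[h]]$ generated by the coefficients of $x(u)^{k+1}$. Let $\Ic^0_k$ be
the $h$-adic completion of $[I^0_k]$, i.e.\ its closure in $A[[h]]$, and set
$$
W_{\Lck}=W_{\Vck}/\Ic^0_k .
$$

\begin{thm}\label{main}
The submodule $\Ic^0_k$ is an ideal of the quantum vertex algebra $W_{\Vck}$, with
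topological basis $B\setminus B_k$. The quotient $W_{\Lck}$ has topological basis
$B_k$, and its classical limit is the vertex algebra $W_{L(k\Lambda_0)}$.
\end{thm}

\begin{proof}
We have $J_k[h]\subseteq I^0_k\subseteq J_k[[h]]$. The last module is closed, is
unchanged by $[\,\cdot\,]$ and contains the first as a dense subset. Therefore
\begin{equation}\label{flat}
\Ic^0_k=J_k[[h]]\qquad\text{and}\qquad W_{\Lck}=(A/J_k)[[h]].
\end{equation}
A basis of a vector space $E$ is a topological basis of $E[[h]]$, so both
statements on bases follow from Theorem \ref{classical}.

Set $u_1=\dots=u_{k+1}$ in \eqref{Y} and \eqref{S}. The coefficients of the
series $x_{[n]}(u)$, $n\geqslant k+1$, then span $J_k$, and the right hand sides
have coefficients in $J_k$ and $J_k\ot A$ respectively. Setting
$w_1=\dots=w_{k+1}$ treats the second argument in the same way. Thus $J_k[[h]]$
is an ideal.

Finally, $W_{\Lck}/hW_{\Lck}=A/J_k$, and Theorem \ref{classical} identifies this
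space with $W_{L(k\Lambda_0)}$, the unit going to $v_k$. Since $\phi$ and $\psi$
equal $1$ modulo $h$, formula \eqref{Y} reduces to \eqref{classY} and the braiding
reduces to the identity.
\end{proof}

\subsection{Ideals at \texorpdfstring{$t\neq0$}{t!=0}}

For $t\in\CC$ replace $x(u)^m$ by
$$
x^t_{(m)}(u)=x(u)\,x(u+th)\cdots x(u+(m-1)th)
$$
in the definitions of $B$, $B_k$, $I^0_k$ and $\Ic^0_k$. This gives the families
$B^t$, $B^t_k$ and the submodules $I^t_k$, $\Ic^t_k$ of \cite{BK}. The
$\CC[[h]]$-linear endomorphism of $A[[h]]$ which sends each $b\in B$ to the
corresponding member of $B^t$ is the identity modulo $h$, so it is invertible.
Hence $B^t$ is a topological basis of $W_{\Vcc}$, which is
\cite[Prop.~4.2]{BK}.

To find a basis of $\Ic^t_k$ we deform the functionals of Lemma \ref{indep} by a
shuffle product of Feigin--Odesskii type \cite{FO}. Multiplicative versions of
the vanishing condition below are studied in \cite{DF,FJMM}, and the factor
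$(u_i-u_j)^2-h^2$ occurs at level one in \cite{BJKY}.

\begin{pro}
For every $t\in\CC$ the submodule $\Ic^t_k$ is an ideal of $W_{\Vck}$ with
topological basis $B^t\setminus B^t_k$. The quotient $W_{\Vck}/\Ic^t_k$ has
topological basis $B^t_k$ and classical limit $W_{L(k\Lambda_0)}$.
\end{pro}

\begin{proof}
Given $\theta=\theta_{N_1,f_1}\ot\dots\ot\theta_{N_k,f_k}$, put $n=\sum_aN_a$ and
$$
G(u;\epsilon)=\sum_{\kappa}\ \prod_{a=1}^k f_a\big(u_i:\kappa(i)=a\big)
\prod_{\substack{i<j\\ \kappa(i)=\kappa(j)}}\big((u_i-u_j)^2-\epsilon^2\big)
\prod_{\substack{i,j\\ \kappa(i)<\kappa(j)}}\frac{u_i-u_j-\epsilon}{u_i-u_j}.
$$
Here $\epsilon$ is a variable and $\kappa$ runs over the maps
$\{1,\ldots,n\}\to\{1,\ldots,k\}$ which take each value $a$ exactly $N_a$ times.
The function $G$ is symmetric in $u_1,\ldots,u_n$. It is a polynomial, because
$\Delta(u)G$ is an antisymmetric polynomial. Suppose $n>k$ and substitute
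$u_{i+1}=u_i+\epsilon$ for $i=1,\ldots,k$. No denominator vanishes, and the
summand for $\kappa$ vanishes if $\kappa(i+1)\leqslant\kappa(i)$ for some
$i\leqslant k$. Since $\kappa(1)<\dots<\kappa(k+1)$ is impossible, $G$ vanishes
under this substitution.

By the symmetry of $G$, there is a $\CC[[h]]$-linear map
$\Theta\colon A[[h]]\to\CC[[h]]$ with
$\Theta(x_{[l]}(u))=\delta_{ln}G(u;th)$ for all $l$. By the vanishing just shown,
$\Theta$ annihilates $I^t_k$. Its kernel is closed and unchanged by
$[\,\cdot\,]$, so it annihilates $\Ic^t_k$. By \eqref{theta} we have
$G(u;0)=\theta(x_{[n]}(u)v_k)$, so $\Theta$ reduces modulo $h$ to
$\xi\mapsto\theta(\xi v_k)$.

Write $A[[h]]=M\oplus M'$, where $M$ and $M'$ are the closed spans of $B^t_k$ and
$B^t\setminus B^t_k$. For $m>k$ the series $x^t_{(m)}(u)$ is divisible by
$x^t_{(k+1)}(u)$. Hence $M'\subseteq\overline{I^t_k}\subseteq\Ic^t_k$, where the
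bar denotes closure. A nonzero element of $M$ has the form $h^l\eta$, where
$\eta$ reduces to a nontrivial linear combination of $B_k$. By Lemma \ref{indep},
$\Theta(h^l\eta)\neq0$ for a suitable $\theta$. So $M\cap\Ic^t_k=0$, and
therefore $\Ic^t_k=\overline{I^t_k}=M'$.

This proves both statements on bases and shows that $\Ic^t_k$ is a direct summand
of $A[[h]]$ whose image modulo $h$ is $J_k$. The ideal property and the classical
limit now follow from \eqref{Y} and \eqref{S} as in Theorem \ref{main}, using the
substitutions $u_{i+1}=u_i+th$ and $w_{i+1}=w_i+th$ for $i=1,\ldots,k$.
\end{proof}

\end{document}
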